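\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}
\title[On the derivation of the inertial mass]{On the derivation of the inertial mass from cyclic sub-quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Hamilton-Randers theory the mass of a system is postulated to be proportional to the logarithm of the period of its internal cycle. We derive this law for cycles of finite resolution coupled by invertible interactions of finite speed. We determine exactly which bulk changes of velocity such interactions, deterministic or unitary, can produce. It follows that the logarithm of the period is, up to a unit, the only mass for which momentum is conserved. We also obtain a law of inertia with the optimal constant, a formula for the mass defect and an exact energy-time relation.
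\end{abstract}
\maketitle

\section{Introduction}
Several approaches to the foundations of physics regard quantum mechanics as the effective description of a deterministic dynamics \cite{Adler,Hooft,GT2014}. The deterministic laws are often of first order, with a Hamiltonian linear in the momenta, and then they contain no mass. Such a theory has to explain why bodies resist changes of velocity and which of their attributes measures the resistance.

Gallego Torrom\'e, Isidro and Fern\'andez de C\'ordoba have proposed an answer in the framework of Hamilton-Randers theory \cite{GIF}. To a system whose internal cycle has semi-period $T$ they assign the mass
\begin{align}
m=\kappa\,\log\frac{T}{T_{min}},\qquad \kappa=\frac{\hbar}{T_{min}\,c^2},
\label{mass}
\end{align}
where $T_{min}$ is the shortest semi-period. This relation is a postulate. The additivity of $m$ rests on a second postulate, that periods multiply under composition (see also \cite{GT2017}). The link with inertia is a qualitative argument about complexity, in which no velocity is computed.

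In a different field, it is known that a reversible cellular automaton transports information like an incompressible fluid. In one dimension the flow is measured by the index of Kari \cite{Kari} and of Gross, Nesme, Vogts and Werner \cite{GNVW}, which Gong, Nahum and Piroli have related to a background velocity of the entropy \cite{GNP}. We borrow this idea. The index theorem does not by itself yield \eqref{mass}, because it gives a separate conservation law for each prime number and so leaves infinitely many mass ratios free.

In this paper we obtain \eqref{mass} as a theorem. We use Mach's definition, in which masses are the weights that balance the changes of velocity that bodies induce in each other \cite{Mach}. Our main result, Theorem \ref{main}, is that changes of velocity $\Delta v_a$ can be produced in the bulk of a body if and only if
\begin{align*}
|\Delta v_a|\leq c,\qquad \Big|\sum_a \log\Big(\frac{T_a}{T_{min}}\Big)\,\Delta v_a\Big|\leq \eta\,c .
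\end{align*}
Here $\eta$ measures the unoccupied states available to the interaction. The case $\eta=0$ shows that \eqref{mass} is an inertial mass and that there is no other. The case $\eta>0$ gives the largest change of velocity that a given agent can cause. We then treat composite systems without the multiplicative postulate, and we replace the linearized energy-time inequality of \cite{GIF} by an exact exponential law.

\section{Notion of cyclic system and of local interaction}
A free Hamilton-Randers system repeats an internal cycle of duration $2T$, and a Hilbert space is attached to it by the Koopman-von Neumann construction \cite{GT2014}. We shall not need the Randers geometry. We work under the following three hypotheses, which can be stated in any theory with internal cycles.

\medskip\noindent{\bf Finite resolution}. A system of species $a$ has a finite set $X_a$ of distinguishable internal states. Its cycle is a subset $C_a\subset X_a$, traversed at one state per minimal period $2T_{min}$, as in the cogwheel models of 't Hooft \cite{Hooft}. We write
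\begin{align*}
n_a=|C_a|=\frac{T_a}{T_{min}},\qquad \mu_a=\log n_a,\qquad \eta_a=\log\frac{|X_a|}{|C_a|},
\end{align*}
and call $\eta_a$ the {\it vacant capacity}. This hypothesis makes precise the assumption $\Delta T\geq T_{min}$ of \cite{GIF}.

A {\it body} is a finite set $I$ of such systems, its {\it constituents}, placed at points $s_i\in\mathbb{R}^3$. We write $X_i,C_i,\mu_i,\eta_i$ for the data of the species of $i$. The configurations $x\in\prod_i X_i$ label an orthonormal basis $|x\rangle$ of the space $\bigotimes_i\mathbb{C}^{X_i}$.

\medskip\noindent{\bf Invertibility and finite speed}. We factor out the free evolution, so that an interaction is the map that turns the freely evolved state into the actual one. An {\it interaction of range $r$} is one of the following:
\begin{itemize}
\item a bijection $W$ of $\prod_iX_i$ such that $(Wx)_j$ depends only on the $x_i$ with $|s_i-s_j|\leq r$ (deterministic case);
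\item a unitary $W$ such that, for each operator $O$ on a constituent $j$, the operator $W^\dagger OW$ acts only on constituents within distance $r$ of $j$ (unitary case).
\end{itemize}
An interaction that lasts a time $t$ has range $ct$. No symmetry or conservation law is imposed on it.

Let $\rho^x_J$ be the reduced state of $W|x\rangle$ on $J\subset I$. In both cases:
\begin{enumerate}
\item[(L1)] $\rho^x_J$ depends only on the $x_i$ within distance $r$ of $J$;
\item[(L2)] $\rho^x_{J\cup J'}=\rho^x_J\otimes\rho^x_{J'}$ if no constituent is within distance $r$ of both $J$ and $J'$.
\end{enumerate}
Indeed, in the deterministic case $W|x\rangle=|Wx\rangle$ is a product state. In the unitary case one evaluates operators supported in the $r$-neighbourhoods of $J$ and $J'$ in the product state $|x\rangle$.

\medskip\noindent{\bf Motion as transport of the internal state}. Systems of one species differ only in their position and internal state. We therefore say that a system has moved from $s_i$ to $s_j$ if the final state at $j$ is the initial state at $i$. A {\it motion} is a map $\sigma:I\to I$ that preserves the species and satisfies $|s_j-s_{\sigma(j)}|\leq r$. It prescribes where each constituent should come from, and it need not be a bijection. The {\it error} of $W$ at $j$ is
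\begin{align*}
\epsilon_j=1-\mathbb{E}\,\langle x_{\sigma(j)}|\rho^x_j|x_{\sigma(j)}\rangle ,
\end{align*}
where $x$ is uniformly distributed on $\prod_iC_i$. Thus $\epsilon_j$ is the probability of finding the wrong state at $j$ when the phases of the cycles are independent and unknown. We do not require superpositions to be transported coherently.

\section{Interpretation of the semi-period in terms of transport}
The semi-period enters mechanics through the following inequality, valid for bodies of any size and shape. Let $q=\max_i|X_i|$ and
\begin{align*}
\phi(\epsilon)=-\epsilon\log\epsilon-(1-\epsilon)\log(1-\epsilon)+\epsilon\log q .
\end{align*}
This function is continuous and concave on $[0,1]$, and $\phi(0)=0$.

\begin{lemma}
For every interaction of range $r$ and every motion $\sigma$,
\begin{align}
\Big|\sum_{j\in I}\mu_j\,\big(s_j-s_{\sigma(j)}\big)\Big|\leq r\sum_{j\in I}\eta_j+4r\sum_{j\in I}\phi(\epsilon_j).
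\label{transport}
\end{align}
\end{lemma}

\begin{proof}
We use standard properties of the von Neumann entropy $S$ and the Shannon entropy $H$ \cite{NC}. The entropy $S$ is unitarily invariant and subadditive, it takes equal values on complementary parts of a pure state, and it does not exceed the Shannon entropy of a measurement in an orthonormal basis. Fano's inequality states that $H(Y|Y')\leq\phi(\Pr[Y\neq Y'])$ for random variables with values in a common set of at most $q$ elements.

Fix a unit vector $e$ and a level $y\in\mathbb{R}$, and put $z_i=e\cdot s_i$. Choose the $x_i$ independently, uniformly on $C_i$ if $z_i<y+2r$ and uniformly on $X_i$ otherwise. Let $x_-$ be the family of the $x_i$ with $z_i<y$, and let $\omega$ be the average of $W|x\rangle\langle x|W^\dagger$ at fixed $x_-$. Writing $[\,\cdot\,]$ for the indicator of a condition, invertibility gives
\begin{align}
S(\omega)=\sum_j\mu_j\,[z_j\geq y]+\sum_j\eta_j\,[z_j\geq y+2r].
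\label{input}
\end{align}
Divide $I$ into
\begin{align*}
I_-=\{z_j<y-r\},\quad I_0=\{y-r\leq z_j<y+r\},\quad I_+=\{z_j\geq y+r\}.
\end{align*}
By subadditivity, $S(\omega)\leq S(\omega_{I_-})+\sum_{j\in I_0\cup I_+}S(\omega_j)$. We bound the three contributions in turn.

For $j\in I_+$ we have $S(\omega_j)\leq\log|X_j|=\mu_j+\eta_j$.

For $j\in I_0$, let $Y_j$ be the result of measuring the final state of $j$ in the basis $X_j$. All the initial states within distance $r$ of $j$ are uniform on their cycles, so $\Pr[Y_j\neq x_{\sigma(j)}]=\epsilon_j$ by (L1). Hence
\begin{align*}
\mathbb{E}\,S(\omega_j)\leq H(Y_j|x_-)&\leq H(x_{\sigma(j)}|x_-)+H(Y_j|x_{\sigma(j)})\\
&\leq\mu_j\,[z_{\sigma(j)}\geq y]+\phi(\epsilon_j).
\end{align*}

The $r$-neighbourhood of $I_-$ lies in $\{z<y\}$ and that of $I_+$ lies in $\{z\geq y\}$. Thus $\omega_{I_-}=\rho^x_{I_-}$ by (L1). Since $W|x\rangle$ is pure, (L2) gives $S(\rho^x_{I_-})+S(\rho^x_{I_+})=S(\rho^x_{I_0})$. Therefore
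\begin{align*}
\mathbb{E}\,S(\omega_{I_-})\leq\sum_{j\in I_0}\mathbb{E}\,S(\rho^x_j)\leq\sum_{j\in I_0}H(Y_j|x)\leq\sum_{j\in I_0}\phi(\epsilon_j).
\end{align*}

Note that $z_{\sigma(j)}\geq y$ for $j\in I_+$ and $z_{\sigma(j)}<y$ for $j\in I_-$. Comparing the three bounds with \eqref{input}, we obtain
\begin{align*}
\sum_j\mu_j\big([z_j\geq y]-[z_{\sigma(j)}\geq y]\big)\leq{}&\sum_j\eta_j\,[y+r\leq z_j<y+2r]\\
&+2\sum_j\phi(\epsilon_j)\,[y-r\leq z_j<y+r].
\end{align*}
Integrate over $y\in\mathbb{R}$. The left side gives $\sum_j\mu_j\,e\cdot(s_j-s_{\sigma(j)})$, and the right side gives the right side of \eqref{transport}. Since $e$ is arbitrary, the lemma follows.
\end{proof}

\section{The logarithm of the semi-period as the inertial mass}
Consider $k$ interpenetrating media. The body $\Lambda_L$ has one constituent of each species $a=1,\dots,k$ at each point of $\{1,\dots,L\}^3$, the lattice spacing being the unit of length. Unequal densities are described by repeating a species. We put
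\begin{align*}
\eta=\sum_a\eta_a,\qquad Q=\sum_a\log|X_a|=\eta+\sum_a\mu_a,
\end{align*}
and assume $Q>0$. The body is {\it closed} if $\eta=0$, so that an interaction has access to nothing but the cycles themselves.

Vectors $u_a\in\mathbb{Z}^3$ define the motion $\sigma(a,s)=(a,s-u_a)$. When $s-u_a$ falls outside the body we put $\sigma(a,s)=(a,s)$. The {\it mean error} $\bar\epsilon$ is the average of the $\epsilon_j$ over all constituents.

We say that the changes of velocity $\Delta v_1,\dots,\Delta v_k\in\mathbb{R}^3$ are {\it attainable} if for every $\delta>0$ there are a time $t>0$ and vectors $u_a\in\mathbb{Z}^3$ such that:
\begin{enumerate}
\item $|u_a|\leq ct$ and $|u_a/t-\Delta v_a|<\delta$ for all $a$;
\item for all sufficiently large $L$, some interaction of range $ct$ on $\Lambda_L$ realizes this motion with $\bar\epsilon<\delta$.
\end{enumerate}

\begin{theorem}\label{main}
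The changes of velocity $\Delta v_a$ are attainable if and only if
\begin{align}
|\Delta v_a|\leq c\quad\text{for all }a,\qquad\Big|\sum_a\mu_a\,\Delta v_a\Big|\leq\eta\,c .
\label{region}
\end{align}
All of them are attained by deterministic interactions. If $\eta>0$, these can be chosen free of errors outside a surface layer whose width does not depend on $L$.
\end{theorem}

\begin{proof}[Proof of necessity]
Let $r=ct$. The fraction of sites $s$ for which $s-u_a$ falls outside the body is at most $3r/L$. Divide \eqref{transport} by $tL^3$ and use the concavity of $\phi$. This gives
\begin{align}
\Big|\sum_a\mu_a\frac{u_a}{t}\Big|\leq c\,\Big(\eta+4k\,\phi(\bar\epsilon)+\frac{3ct}{L}\sum_a\mu_a\Big).
\label{finite}
\end{align}
Let $L\to\infty$ and then $\delta\to0$. The bound $|\Delta v_a|\leq c$ follows from the definition.
\end{proof}

\begin{proof}[Proof of sufficiency]
The idea is to rewrite the state of each species in registers of a common size, to move these registers around closed polygons, and to undo the rewriting. We take $c=1$.

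\smallskip\noindent{\it Step 1: the weights.} The attainable set is topologically closed. After multiplying all the $\Delta v_a$ by a number slightly less than $1$, we may therefore assume that $|\Delta v_a|<1$ and, if $\eta>0$, that $|\sum_a\mu_a\Delta v_a|<\eta$. Let $\gamma=0$ if $\eta>0$, and let $\gamma$ be a small positive rational number if $\eta=0$. In both cases the numbers $\theta^*_a=(1-\gamma)\mu_a/Q$ satisfy
\begin{align*}
\Big|\sum_{a=1}^k\theta^*_a\,\Delta v_a\Big|<1-\sum_{a=1}^k\theta^*_a .
\end{align*}
The inequality is strict, so it persists for some rational numbers $\theta_a>\theta^*_a$ and rational vectors $w_a$ with $|w_a|<1$ and $|w_a-\Delta v_a|<\delta$. Define $\theta_0=1-\sum_{a\geq1}\theta_a$ and $w_0=-\theta_0^{-1}\sum_{a\geq1}\theta_aw_a$. Then $\theta_0>0$, $|w_0|<1$ and
\begin{align}
\sum_{a=0}^k\theta_a=1,\qquad\sum_{a=0}^k\theta_a\,w_a=0.
\label{balance}
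\end{align}
Let $K$ be a common denominator of $\theta_0,\dots,\theta_k$.

\smallskip\noindent{\it Step 2: the encoding.} Tile the lattice by cubic cells of side $\ell$, a large multiple of $K$ such that $\gamma\ell^3$ is an integer. The following choices are the same in every cell. Divide the sites of a cell into $K$ groups of equal size, labelled by $p\in\mathbb{Z}/K\mathbb{Z}$. All groups then have the same set of configurations. Assign each label $p$ to a {\it channel} $a(p)\in\{0,\dots,k\}$, giving $\theta_aK$ labels to channel $a$. The set of configurations of a cell factorizes as
\begin{align*}
Z=Z_0\times\dots\times Z_k,\qquad|Z_a|=\exp(\theta_aQ\ell^3).
\end{align*}
Independently of this division, mark $(1-\gamma)\ell^3$ sites of the cell. For $a\geq1$, let $R_a$ be the set of configurations of species $a$ on the marked sites with all states in $C_a$, so that $|R_a|=\exp(\theta^*_aQ\ell^3)$. Let $R_0$ be a single point. Then $|Z_a|/|R_a|\to\infty$ as $\ell\to\infty$ for every $a\geq0$.

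We construct a permutation $\Gamma$ of $Z$, subsets $G_a\subset Z_a$ and maps $\chi_a:G_a\to R_a$ with the following properties, where $G=G_0\times\dots\times G_k$:
\begin{enumerate}
\item[(E1)] if $\Gamma x=(\zeta_0,\dots,\zeta_k)\in G$, then for each $a\geq1$ the configuration of species $a$ on the marked sites of $x$ is $\chi_a(\zeta_a)$;
\item[(E2)] if the states in $x$ are independent and uniform on their cycles, then $\beta=\Pr[\Gamma x\notin G]$ vanishes for $\eta>0$, and tends to $0$ as $\ell\to\infty$ for $\eta=0$.
\end{enumerate}

If $\eta>0$, all sites are marked, and the configurations with all states on their cycles form the set $\prod_aR_a$. Take for $G_a$ a copy of $R_a$ inside $Z_a$, with $\chi_a$ the identification. Let $\Gamma$ map $\prod_aR_a$ onto $G$ factor by factor, and extend it arbitrarily to a permutation of $Z$.

If $\eta=0$, we also have $Z=(\prod_aR_a)\times\Omega$, where $\Omega$ is the set of configurations of the unmarked sites. Put $d_a=\lfloor|Z_a|/|R_a|\rfloor$. Take for $G_a$ a copy of $R_a\times\{1,\dots,d_a\}$ inside $Z_a$, with $\chi_a$ the first projection. Since
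\begin{align*}
\prod_ad_a\leq\prod_a\frac{|Z_a|}{|R_a|}=|\Omega|,
\end{align*}
there is an injection of $\prod_a\{1,\dots,d_a\}$ into $\Omega$. Together with the identity on $\prod_aR_a$, it defines an injection $G\to Z$. We extend this to a permutation and call it $\Gamma^{-1}$. Then (E1) holds. Moreover $x$ is uniform on $Z$, so $\beta=1-|G|/|Z|\leq\sum_a|R_a|/|Z_a|$, which gives (E2).

\smallskip\noindent{\it Step 3: the transport.} Choose $t$ such that $u_a=tw_a\in\ell\mathbb{Z}^3$ and $|u_a|+2\ell\leq t$ for $a=0,\dots,k$. Denote by $(\xi,p)$ the group $p$ of the cell with corner $\xi$, and define
\begin{align*}
\pi(\xi,p)=(\xi+u_{a(p)},\,p+1).
\end{align*}
By \eqref{balance} we have $\sum_pu_{a(p)}=0$, so every orbit of $\pi$ closes after $K$ steps. Let $M$ be the following bijection of the configurations of $\Lambda_L$. First move the contents of the groups one step along each orbit whose cells all lie in $\Lambda_L$, leaving the rest unchanged. Then, in each cell contained in $\Lambda_L$, move the content of each group $p$ to the group $p-1$. If the cell $\xi$ is farther than $(K+1)t$ from the surface, the net effect is that its channel $a$ receives the content of channel $a$ of the cell $\xi-u_a$.

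Put $W=\Gamma^{-1}M\,\Gamma$, with $\Gamma$ acting in every cell contained in $\Lambda_L$. The final configuration of any cell $\xi$ depends only on the cells $\xi$ and $\xi-u_a$, so $W$ has range $t$. Suppose that $\xi$ is outside the surface layer and that the cells $\xi-u_0,\dots,\xi-u_k$ are all encoded into $G$. Since $G$ is a product, the content of $\xi$ after $M$ lies in $G$. Apply (E1) to the cell $\xi-u_a$ before the transport and to the cell $\xi$ after it. It shows that each marked constituent $(a,s)$ of $\xi$ ends in the initial state of $(a,s-u_a)$. Hence
\begin{align*}
\bar\epsilon\leq\gamma+(k+1)\beta+O(1/L).
\end{align*}
This is less than $\delta$ if we choose $\gamma$ small, then $\ell$ large and finally $L$ large. If $\eta>0$, then $\gamma=\beta=0$ and errors occur only in the surface layer.
\end{proof}

The powers of this interaction are $W^\nu=\Gamma^{-1}M^\nu\Gamma$. Its errors therefore do not accumulate under iteration. One fixed rule sustains the motion, with the same error bound, until the influence of the surface arrives.

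Following Mach, we call an assignment of numbers $m_a$ to the species with $X_a=C_a$ an {\it inertial mass} if $\sum_am_a\Delta v_a=0$ for all attainable changes of velocity of all closed bodies.

\begin{theorem}\label{unique}
An assignment is an inertial mass if and only if
\begin{align*}
m_a=\kappa\log\frac{T_a}{T_{min}}
\end{align*}
with a constant $\kappa$ that is the same for all species.
\end{theorem}

\begin{proof}
These assignments are inertial masses by \eqref{region} with $\eta=0$. Conversely, let $m$ be an inertial mass and let $b$ be a reference species with $n_b=2$. For any species $a$ and any sufficiently small vector $w\neq0$, the changes $\Delta v_a=\mu_bw$ and $\Delta v_b=-\mu_aw$ are attainable by Theorem \ref{main}. Hence $m_a\mu_b=m_b\mu_a$, which is the claim with $\kappa=m_b/\log2$.
\end{proof}

Additivity and monotonicity of $m$ were not assumed. Mach's procedure determines only ratios of masses, so $\kappa$ is a unit. From now on we give it the value in \eqref{mass} and write $m_a=\kappa\mu_a$ for every species.

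\subsection{Inertia as a consequence of invertibility}
Consider a single medium of mass $m>0$ per site, together with an agent. We model the agent as a species that starts in a known state and must be returned to it, so that it can act again. Its cycle is one point, and it contributes only to $\eta$. By Theorem \ref{main}, the largest attainable change of velocity of the medium is
\begin{align}
|\Delta v|_{max}=\min\Big\{c,\ \frac{P}{m}\Big\},\qquad P=\kappa\,\eta\,c .
\label{inertia}
\end{align}
This formula has three consequences:
\begin{enumerate}
\item A closed medium of one species cannot change its own velocity, whatever its internal interactions.
\item An agent is characterized by a maximal impulse $P$. Below the speed limit, its maximal effect is inversely proportional to $\log(T/T_{min})$.
\item Only the occupied states resist. Internal states outside the cycle add to $P$ and leave $m$ unchanged. This is why the mass is governed by the period and not by the size of the state space.
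\end{enumerate}

\section{Periods and mass defect of composite systems}
The proof of Theorem \ref{main} uses only the number of elements of $C_a$. It therefore applies to any set of equally probable occupied states.

Let $a$ and $b$ be species without vacant capacity, and regard a pair of them as one system $a\sqcup b$. If the phases are independent, the occupied set is $C_a\times C_b$, and
\begin{align*}
m_{a\sqcup b}=\kappa\log(n_an_b)=m_a+m_b .
\end{align*}
With a common time parameter, the free motion splits $C_a\times C_b$ into $g=\gcd(n_a,n_b)$ cycles of length $n_an_b/g$. The multiplicative rule for the periods postulated in \cite{GIF} thus holds only for coprime $n_a$ and $n_b$, and it fails for two identical massive systems. The mass is additive in all cases.

Suppose instead that each pair is prepared on one prescribed joint cycle, so that its two phases are locked. The pair then obeys \eqref{mass} with its true period, and its mass is
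\begin{align*}
m=m_a+m_b-\Delta m,\qquad\Delta m=\kappa\log\gcd(n_a,n_b).
\end{align*}
The other joint cycles are now vacant, and $\kappa\eta=\Delta m$. Since $\Delta m\leq m$, formula \eqref{inertia} shows that the largest momentum per site that such a medium can give itself is exactly $\Delta m\,c$. This equals the momentum of a beam of radiation of energy $\Delta m\,c^2$.

\section{Emergence of an exact energy-time relation}
In \cite{GIF} the inequality $\Delta E\,T\geq\hbar$ is obtained by linearizing \eqref{mass}. It concerns the spacing of the allowed masses. We now derive a relation for the duration of a process, by asking how long two different masses can behave as if they were equal.

Consider a closed chain of two species with $n_a>n_b$, and put $\Delta E=(m_a-m_b)c^2$. As in \cite{GIF}, we identify the internal time with the time of the rest frame. We take the spacing of the chain to be $c\,T_{min}$, so that an interaction of duration $t=\nu\,T_{min}$, with $\nu$ a positive integer, has a range of $\nu$ sites. The sites are $-L\leq s<L$, with $L\geq2\nu$. Let $A_s,B_s$ be the initial states of the two species, independent and uniform, and let $A'_s,B'_s$ be the final states.

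Equal masses can recoil with the velocities $c$ and $-c$. Let $p(t)$ be the largest probability, among all deterministic interactions of duration $t$, that such a recoil occurs throughout the region within $ct$ of the midpoint of the chain:
\begin{align}
A'_s=A_{s-\nu},\qquad B'_s=B_{s+\nu}\qquad\text{for all }-\nu\leq s<\nu .
\label{recoil}
\end{align}

\begin{theorem}\label{time}
For every $t=\nu\,T_{min}$,
\begin{align*}
p(t)=\Big(\frac{n_b}{n_a}\Big)^{\nu}=\exp\Big(-\frac{\Delta E\,t}{\hbar}\Big).
\end{align*}
\end{theorem}

\begin{proof}
The second equality is \eqref{mass}. For the upper bound, fix the initial states at all $s<0$. There are $(n_an_b)^L$ ways to complete the configuration. The final states at $s<-\nu$ are the same for all of them. If \eqref{recoil} holds, the $A'_s$ with $-\nu\leq s<\nu$ are fixed as well. This leaves at most $n_a^{L-\nu}n_b^{L+\nu}$ final configurations. Since the interaction is injective, the fraction of completions that satisfy \eqref{recoil} is at most $(n_b/n_a)^\nu$.

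For the lower bound, let first $\nu=1$. Label the states by $0\leq A_s<n_a$ and $0\leq B_s<n_b$, and put
\begin{align*}
f=(A_{-1}+B_{-1})\bmod n_a,\qquad h=(A_0+B_0)\bmod n_b .
\end{align*}
The quadruple $(f,h,A_0,B_{-1})$ is a bijective relabelling of the states at the sites $-1$ and $0$. For fixed $f$ and $h$, the map
\begin{align*}
(A_0,B_{-1})\mapsto\big((f-B_{-1})\bmod n_a,\ (h-A_0)\bmod n_b\big)=(A_{-1},B_0)
\end{align*}
is injective on the pairs with $A_0<n_b$. Extend this restriction to a permutation $F_{f,h}$ of all $n_an_b$ pairs. Define
\begin{gather*}
A'_{-2}=f,\qquad A'_{-1}=A_{-2},\qquad B'_1=h,\qquad B'_0=B_1,\\
(A'_0,B'_{-1})=F_{f,h}(A_0,B_{-1}),
\end{gather*}
and leave all other states unchanged. This is a bijection of range $1$. It satisfies \eqref{recoil} whenever $A_0<n_b$, an event of probability $n_b/n_a$.

For general $\nu$, apply this rule to each of the $\nu$ disjoint sets of sites $\{s-2\nu,\,s-\nu,\,s,\,s+\nu\}$ with $0\leq s<\nu$. The range is $\nu$, and the $\nu$ events are independent.
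\end{proof}

The optimal probability thus decays with a time constant $\tau$ that satisfies
\begin{align*}
\Delta E\,\tau=\hbar,\qquad\tau=\frac{T_{min}}{\log(T_a/T_b)} .
\end{align*}
Since $T_a-T_b\geq T_{min}$, the time $\tau$ is at most the logarithmic mean $(T_a-T_b)/\log(T_a/T_b)$, which is less than the arithmetic mean. Consequently
\begin{align*}
\Delta E\;\frac{T_a+T_b}{2}>\hbar ,
\end{align*}
and the constant is approached when $n_a=n_b+1\to\infty$. This sharpens the inequality of \cite{GIF} when $T$ is read as the longer semi-period. With the shorter one that inequality can fail, because for $n_a=n_b+1$ one has $\Delta E\,T_b=\hbar\,n_b\log(1+1/n_b)<\hbar$.

\section{Discussion}
The closest earlier result is the index theorem for one-dimensional reversible automata \cite{Kari,GNVW}. It implies that exact shifts by $u_a$ of cells with $n_a$ states can be joined to the identity by a local crossover if and only if $\prod_an_a^{u_a}=1$. This is the closed, one-dimensional, error-free counterpart of Theorem \ref{main}. By unique factorization, it forbids any exchange of momentum between cycles of lengths $2$ and $3$. It also admits as a mass every function with $m(nn')=m(n)+m(n')$, for instance the number of prime factors counted with multiplicity. Theorem \ref{main} shows that an arbitrarily small density of errors removes all these conservation laws except one. Cycles of lengths $2$ and $3$ then recoil with speeds in the ratio $\log3:\log2$.

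The method of the Lemma has precedents as well. Entropic expressions for the index, stable under approximate locality, are given in \cite{RWW}. The conserved entropy current appears in \cite{GNP}. A state that is pure on one half of a chain and maximally mixed on the other is used in \cite{YLS} to obstruct the shift. That any shift can be implemented locally with a full auxiliary copy of the system is due to Arrighi, Nesme and Werner \cite{ANW}, and corresponds to $\eta=\sum_a\mu_a$. Step 2 of our construction is a form of Shannon's block coding. To our knowledge, the exact region \eqref{region} for all $\eta$, the resulting uniqueness of the mass and Theorem \ref{time} are new.

Other informational accounts of mass describe different quantities. In the Dirac automaton the mass is a coupling between counter-propagating modes \cite{DAriano}, and in Margolus' work the energy counts distinct states per unit time \cite{Margolus}. Here $m/\kappa$ is the entropy of the occupied states. This gives a precise form to the analogy between mass and entropy suggested in \cite{GIF}.

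The hypothesis of finite resolution cannot be dropped. If the cycles were continuous circles, the phases of two species could be exchanged after rescaling, by a map that is invertible and preserves the measure. Exchanging $A_s$ with $B_{s+u}$ for all $s$, and then $A_s$ with $B_s$, would displace the species by $u$ and $-u$ whatever their periods. All inertial masses would then be equal.

The results have definite limits. They rest on the hypotheses of Section 2, which we have not derived from a particular Randers structure. Theorem \ref{main} concerns the bulk of homogeneous media. The dynamics is of first order, so a change of velocity is sustained by the coupling that causes it. The momentum obtained is the Newtonian one, and we derive neither a kinetic energy nor Lorentz covariance. The uniqueness in Theorem \ref{unique} refers to the class of all local invertible interactions: a smaller class still conserves the momentum built from \eqref{mass}, but may conserve other quantities too. Finally, $\hbar$ enters Theorem \ref{time} through the unit $\kappa$ and the spacing $c\,T_{min}$, whereas the value $(n_b/n_a)^\nu$ is independent of these choices.

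\section{Conclusion}
For cyclic systems of finite resolution, invertibility and finite speed determine exactly which bulk changes of velocity are possible. The logarithmic relation between mass and period, postulated in Hamilton-Randers theory, is then the only one compatible with the conservation of momentum. Under the same hypotheses we have obtained the law of inertia with its optimal constant, the additivity of mass with its defect for locked phases, and an exact energy-time relation.

\end{document}
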